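\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\title[The dilogarithmic formula for the Cheeger--Chern--Simons class]
{A short proof of the dilogarithmic formula\\ for the Cheeger--Chern--Simons class}
\author{Claude}
\date{Autonomous unpublished manuscript}

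\begin{document}

\begin{abstract}
We give an elementary proof of the formula of Dupont and Zickert for the
Cheeger--Chern--Simons class of $\SL(2,\C)$, including its refinement by Goette
and Zickert. The point is that the invariant $3$--form of the group is a third
mixed derivative of Rogers' dilogarithm.
\end{abstract}

\maketitle

\section*{Introduction}

The theory of Cheeger, Chern and Simons \cite{CheegerSimons,ChernSimons} attaches
to the second Chern polynomial a homomorphism
$\hat C_2\colon H_3(\SL(2,\C))\to\C/\Z$, the C--C--S class, where the homology is
that of the discrete group. Dupont \cite{Dupont} expressed it by dilogarithms
modulo $\Q/\Z$, and Neumann \cite{Neumann} found an exact formula for
$\PSL(2,\C)$ by means of his extended Bloch group. Dupont and Zickert \cite{DZ}
saw that the branches of logarithm needed in such a formula can be read off from
determinants of vectors in $\C^2$. This gave them a map $\widehat\lambda$ from
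$H_3(\SL(2,\C))$ to an extended Bloch group, and their main theorem
\cite[Theorem 4.1]{DZ} says that
\[
-\frac1{2\pi^2}\,\widehat L\circ\widehat\lambda=2\hat C_2,
\]
where $\widehat L$ is the extended Rogers dilogarithm. Goette and Zickert
\cite{GZ} deduced from this a formula for $\hat C_2$ itself.

The proof in \cite{DZ} treats real and imaginary parts separately. It depends on
Dupont's theorems for both parts, on the identification of $H_3(\SL(2,\R))$ with
the conjugation invariant part of $H_3(\SL(2,\C))$ \cite{DPS,Sah}, on a lifting
theorem of Parry and Sah \cite{ParrySah}, and on the divisibility of
$H_3(\SL(2,\C))$ \cite{DupontSah}. There are also two geometric derivations of
formulas of this kind for triangulated $3$--manifolds. March\'e \cite{Marche},
whose aim is closest to ours, builds flat connections cell by cell on tetrahedra
with truncated vertices and edges, computes the variation of their Chern--Simons
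integrals, and glues. Freed and Neitzke \cite{FN} pass to abelian spin
Chern--Simons theory on a branched double cover.

The proof below uses no structure theory of $H_3(\SL(2,\C))$, and it needs
neither special connections nor Chern--Simons theory with boundary. If a
M\"obius transformation is recorded by the images $z_1,z_2,z_3$ of three points,
the invariant $3$--form which defines the C--C--S class becomes
\[
\frac{dz_1\wedge dz_2\wedge dz_3}{2(z_1-z_2)(z_1-z_3)(z_2-z_3)}.
\]
Its coefficient is what one gets by applying
$\partial^3/\partial z_1\partial z_2\partial z_3$ to Rogers' dilogarithm of the
cross-ratio of $z_0,z_1,z_2,z_3$. The integral of the form over a \emph{box},
that is, a product of three arcs, is therefore a signed sum of eight
dilogarithms. The Alexander--Whitney map replaces small simplices by boxes, and
the theorem follows. Real part, imaginary part and torsion are handled at once,
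and we arrive directly at the sharper formula of \cite{GZ}.

Several ingredients are borrowed. The cocycle of Section \ref{config} is that of
\cite{DZ}, with the dilogarithm normalised as in \cite{GZ}; we prove what we need
about it. Small cycles are used in \cite{Dupont,DZ} for the universal cover of
$\SL(2,\R)$, and the idea of recognising a group cocycle by a mixed derivative
goes back to van Est \cite{vanEst}. The expression above for the invariant form
is classical, as is the argument comparing wedge and cup products which we adapt
in Proposition \ref{aw}. What seems to be new is the use of the box formula,
Proposition \ref{box}, to join them.

Section \ref{prelim} contains the definitions. In Section \ref{config} we
describe the dilogarithmic cocycle, in Section \ref{triples} we compute the
integral over a box, and in Section \ref{comparison} we prove the theorem.

\begin{remark*}
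Signs and scalings of the C--C--S class vary in the literature. We work with the
class $\hat c$ of \cite{GZ,GTZ}, which takes values in $\C/4\pi^2\Z$. It is
related to the class of \cite{DZ} by $\hat c=(2\pi i)^2\hat C_2$; see
\cite[Remark 4.2]{DZ} and \cite[Section 4]{GZ}.
\end{remark*}

\section{Preliminaries}\label{prelim}

We write $G$ for $\SL(2,\C)$ and $\Log$ for the principal logarithm.

\subsection{Group homology}
For a set $X$, let $C_n(X)$ be the free abelian group on $X^{n+1}$, with boundary
$\partial(x_0,\dots,x_n)=\sum(-1)^k(x_0,\dots,\hat x_k,\dots,x_n)$ and
augmentation $(x_0)\mapsto1$. Under left translation $C_*(G)$ is a free
resolution of $\Z$, and $H_*(G)$ is the homology of the complex of coinvariants
$C_*(G)_G$.

By a \emph{$G$--map} we mean an equivariant chain map which preserves
augmentations. We use the comparison lemma of homological algebra
\cite[Section I.7]{Brown} in the following form.

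\begin{lemma}\label{compare}
Let $P_*$ and $Q_*$ be augmented complexes of $\Z[G]$--modules, with $P_*$ free
and $Q_*$ acyclic.
\begin{enumerate}
\item A $G$--map to $Q_*$ from a subcomplex spanned by part of a basis of $P_*$
extends to $P_*$.
\item If $\phi,\psi\colon P_*\to Q_*$ are $G$--maps defined in degrees $\le3$,
there are equivariant homomorphisms $s\colon P_n\to Q_{n+1}$, $n\le3$, with
$\phi-\psi=\partial s+s\partial$.
\end{enumerate}
\end{lemma}

\subsection{The Chern--Simons integral}
Let $\omega$ be the left invariant holomorphic $3$--form on $G$ given on the Lie
algebra by
\[
\omega(X,Y,Z)=-\tfrac12\tr(X[Y,Z]).
\]
Let $M$ be a closed, connected, oriented $3$--manifold. A homomorphism
$\rho\colon\pi_1M\to G$ determines a class $\rho_*[M]\in H_3(G)$ and a flat
$G$--bundle over $M$. As $G$ is $2$--connected, this bundle has a smooth section,
which is the same as a smooth $\rho$--equivariant map $f\colon\widetilde M\to G$.
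The forms $A=f^{-1}df$ and $f^*\omega$ descend to $M$, and the value of the
C--C--S class $\hat c\colon H_3(G)\to\C/4\pi^2\Z$ is the Chern--Simons integral
\begin{equation}\label{cs}
\hat c(\rho_*[M])=\frac12\int_M\tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big)
=\int_Mf^*\omega \pmod{4\pi^2}.
\end{equation}
See \cite[Proposition 2.8]{CheegerSimons} or \cite[Section 2]{GTZ}. Every
integral homology class of degree $3$ is the image of the fundamental class of a
closed oriented $3$--manifold \cite{Thom}. Hence the classes $\rho_*[M]$ generate
$H_3(G)$, and \eqref{cs} characterises $\hat c$. We use no other property
of~$\hat c$.

\subsection{The extended dilogarithm}
The universal abelian cover of $\C\setminus\{0,1\}$ is the curve
\[
\widehat\C=\{(w_0,w_1)\in\C^2\mid e^{w_0}+e^{-w_1}=1\},
\]
with projection $z=e^{w_0}$. For $z$ off the cuts $(-\infty,0)$ and $(1,\infty)$,
write $w_0=\Log z+p\pi i$ and $w_1=\Log\frac1{1-z}+q\pi i$, where $p$ and $q$ are
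even integers. With $\Li_2(z)=-\int_0^z\Log(1-t)\,dt/t$, put
\begin{align*}
L(z)&=\Li_2(z)-\frac12\Log z\,\Log\frac1{1-z}-\frac{\pi^2}6,\\
\widehat L(w_0,w_1)&=L(z)+\frac{\pi i}2\Big(q\Log z-p\Log\frac1{1-z}\Big),\\
R(w_0,w_1)&=\widehat L(w_0,w_1)-\frac{pq\pi^2}2
=\Li_2(z)+q\pi i\,w_0-\frac12w_0w_1-\frac{\pi^2}6.
\end{align*}
The function $\widehat L$, taken modulo $2\pi^2$ and extended over the cuts by
continuity, is the one in \cite{DZ}. The function $R$ is its lift from \cite{GZ}.
Since $4$ divides $pq$, we have $R\equiv\widehat L$ modulo $2\pi^2$.

\begin{lemma}\label{dR}
$R$ extends to a holomorphic map $\widehat\C\to\C/4\pi^2\Z$, and
$2\,dR=w_1\,dw_0-w_0\,dw_1$.
\end{lemma}

\begin{proof}
Use the last expression for $R$. None of its terms jumps along $(-\infty,0)$.
When $z$ crosses $(1,\infty)$ upwards, $\Li_2(z)$ gains $2\pi i\Log z$ and $q$
drops by $2$, so $R$ jumps by $2\pi i(\Log z-w_0)=2p\pi^2\in4\pi^2\Z$. The
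formula for $dR$ follows from $d\Li_2(z)=(w_1-q\pi i)\,dw_0$.
\end{proof}

\section{Configurations of vectors}\label{config}

Call a tuple of nonzero vectors in $\C^2$ \emph{generic} if no two of them are
proportional. The generic tuples span a $G$--subcomplex $Q_*$ of
$C_*(\C^2\setminus\{0\})$. It is acyclic, because a cycle bounds its cone from
any vector which is proportional to none of the vectors occurring in it.

\subsection{The dilogarithmic cocycle}
Let $X_n$ be the complex manifold of generic tuples $(v_0,\dots,v_n)$ together
with logarithms $x_{ij}$ of $\det(v_i,v_j)$ for $i<j$. On $X_3$ put
\[
a=x_{01}+x_{23},\qquad b=x_{02}+x_{13},\qquad c=x_{03}+x_{12}.
\]
The Pl\"ucker relation $e^a+e^c=e^b$ says that $(w_0,w_1)=(c-b,b-a)$ lies in
$\widehat\C$. We thus have a holomorphic $G$--invariant map
\[
\ell=R(c-b,b-a)\colon X_3\to\C/4\pi^2\Z.
\]
Choosing $x_{ij}=\Log\det(v_i,v_j)$ and extending linearly, we obtain a
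$G$--invariant homomorphism $Q_3\to\C/4\pi^2\Z$, which we also call $\ell$.

Write $\{x,y\}=x\,dy-y\,dx$ and
$\mu_{ijk}=\{x_{ij},x_{ik}\}+\{x_{ik},x_{jk}\}+\{x_{jk},x_{ij}\}$. By
Lemma~\ref{dR} we have $2\,d\ell=\{b-a,c-b\}=\{a,b\}+\{b,c\}+\{c,a\}$. Expanding
gives twelve brackets, one for each pair of adjacent edges of the tetrahedron.
Collecting them by faces, we get
\begin{equation}\label{dl}
2\,d\ell=\mu_{012}-\mu_{013}+\mu_{023}-\mu_{123}.
\end{equation}
This is a differential version of the identity behind \cite[Proposition 3.1]{DZ}.
It yields the five term relation by analytic continuation, as in
\cite{Neumann,GZ}.

\begin{lemma}\label{cocycle}
The homomorphism $\ell$ vanishes on $\partial Q_4$.
\end{lemma}

\begin{proof}
Consider on $X_4$ the alternating sum of the values of $\ell$ on the five faces.
By \eqref{dl} its differential is zero, since each $\mu_{ijk}$ occurs twice with
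opposite signs. Moreover, $X_4$ is connected. Indeed, it covers the connected
space of generic $5$--tuples, and a small loop around a general point of the
hypersurface $\det(v_i,v_j)=0$ changes $x_{ij}$ by $2\pi i$ and leaves the other
logarithms unchanged. So the sum is constant.

To find the constant, take $v_k=(1,T^k)$ with $T>1$, and real logarithms. On each
face $\ell=L(z)$, where $0<z<1$ and $z\to1$ as $T\to\infty$. Since
$\Li_2(1)=\pi^2/6$, all five terms tend to zero.
\end{proof}

\subsection{Evaluation on $H_3(G)$}
Let $v\in\C^2$ be nonzero. The tuples $(g_0,\dots,g_n)$ for which
$(g_0v,\dots,g_nv)$ is generic span a subcomplex $C^v_*(G)$ of $C_*(G)$, and we
have a $G$--map
\[
\Psi_v\colon C^v_*(G)\to Q_*,\qquad(g_0,\dots,g_n)\mapsto(g_0v,\dots,g_nv).
\]
The complex $C_*^v(G)$ is free, and it is acyclic for the same reason as $Q_*$.
Every $\alpha\in H_3(G)$ is therefore represented by a cycle
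$\tau\in C_3^v(G)_G$.

Elements of the extended Bloch group are represented by formal sums of points of
$\widehat\C$, on which $\widehat L$ and $R$ are evaluated term by term. By
definition \cite[Section 3]{DZ}, $\widehat\lambda(\alpha)$ is represented by the
sum obtained from $\Psi_v\tau$ on replacing each tuple by its point $(c-b,b-a)$,
formed with principal logarithms. Thus
\begin{equation}\label{unwind}
R\circ\widehat\lambda(\alpha)=\ell(\Psi_v\tau),
\end{equation}
and $\widehat L\circ\widehat\lambda(\alpha)$ is the reduction of this number
modulo $2\pi^2$. We shall evaluate the right hand side for every choice of $v$
and $\tau$, so the relations of the extended Bloch group will play no role.

\section{Triples of points on the sphere}\label{triples}

Let $h\colon\C^2\setminus\{0\}\to\C\cup\{\infty\}$ be the Hopf map
$(x,y)\mapsto x/y$, and let $Y$ be the space of triples of distinct points of
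$\C\cup\{\infty\}$. On triples of finite points put
\[
\Omega=\frac{dz_1\wedge dz_2\wedge dz_3}{2P},\qquad
P=(z_1-z_2)(z_1-z_3)(z_2-z_3).
\]
If $g\in G$ has bottom row $(r,s)$, then $d(gz)=dz/(rz+s)^2$ and
$gz-gw=(z-w)/\big((rz+s)(rw+s)\big)$. Hence $\Omega$ is $G$--invariant, and so it
extends to an invariant holomorphic form on all of $Y$. It is closed, being a
holomorphic form of top degree.

\begin{lemma}\label{orbit}
For distinct $z_1,z_2,z_3\in\C$, the map $g\mapsto(gz_1,gz_2,gz_3)$ pulls
$\Omega$ back to $\omega$.
\end{lemma}

\begin{proof}
Both forms are holomorphic and left invariant, so it suffices to evaluate them on
the basis
$\big(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\big)$,
$\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$,
$\big(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\big)$
of the Lie algebra. There $\omega$ has the value $-1$. The three matrices move a
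point $z$ with velocities $2z$, $1$ and $-z^2$. The determinant with rows
$(2z_k,1,-z_k^2)$ is $-2P$, so the pullback of $\Omega$ has the value $-1$ too.
\end{proof}

We write tuples as tensor products,
$(v_0,\dots,v_n)=[v_0]\otimes\dots\otimes[v_n]$, so that products of formal
differences can be expanded into chains. The next formula is the heart of the
proof.

\begin{prop}\label{box}
Let $v_0$ be a vector and let $v_1,v_2,v_3\colon[0,1]\to\C^2$ be smooth paths,
with independent parameters $t_1,t_2,t_3$. Suppose that $\Real\det(v_i,v_j)>0$ on
$[0,1]^3$ for $0\le i<j\le3$. Then
\[
\int_{hv_1\times hv_2\times hv_3}\Omega
=\ell\Big([v_0]\otimes\bigotimes_{k=1}^3\big([v_k(1)]-[v_k(0)]\big)\Big)
\pmod{4\pi^2}.
\]
\end{prop}

\begin{proof}
By hypothesis the principal logarithms $x_{ij}$ are smooth on the cube. Hence
$\ell(v_0,v_1(t_1),v_2(t_2),v_3(t_3))$ lifts to a smooth function
$F\colon[0,1]^3\to\C$. Put $\partial_k=\partial/\partial t_k$. By the fundamental
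theorem of calculus, it suffices to show that $\Omega$ pulls back to
$\partial_1\partial_2\partial_3F\;dt_1\wedge dt_2\wedge dt_3$.

Each of the first three terms of \eqref{dl} omits one of $t_1,t_2,t_3$, so only
$-\mu_{123}$ contributes to the mixed derivative. Taking its coefficient of
$dt_1$, we find
\begin{equation}\label{third}
\begin{split}
2\,\partial_1\partial_2\partial_3F
&=\partial_2\partial_3\big((x_{13}-x_{23})\,\partial_1x_{12}
 +(x_{23}-x_{12})\,\partial_1x_{13}\big)\\
&=\partial_1\partial_2x_{12}\cdot\partial_3(x_{13}-x_{23})
 +\partial_1\partial_3x_{13}\cdot\partial_2(x_{23}-x_{12})\\
&\qquad+\partial_2\partial_3x_{23}\cdot\partial_1(x_{13}-x_{12}).
\end{split}
\end{equation}
The claim is local and $G$--invariant, so we may assume that the points
$z_k=hv_k$, $k=1,2,3$, are finite. Then $v_k=r_k\cdot(z_k,1)$, where $r_k$ and
$z_k$ depend on $t_k$ only, and $e^{x_{ij}}=r_ir_j(z_i-z_j)$ for
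$1\le i<j\le3$. For $\{i,j,k\}=\{1,2,3\}$, with the convention $x_{ji}=x_{ij}$,
this gives
\[
\partial_i\partial_jx_{ij}=\frac{z_i'z_j'}{(z_i-z_j)^2},\qquad
\partial_k(x_{ik}-x_{jk})=\frac{z_k'\,(z_i-z_j)}{(z_k-z_i)(z_k-z_j)}.
\]
The three products at the end of \eqref{third} are therefore $z_1'z_2'z_3'/P$
times $+1$, $+1$ and $-1$, respectively. Thus
$\partial_1\partial_2\partial_3F=z_1'z_2'z_3'/(2P)$.
\end{proof}

\section{Comparison with the Cheeger--Chern--Simons class}\label{comparison}

We can now prove \cite[Theorem 4.1]{DZ} together with its refinement in
\cite{GZ}.

\begin{thm}\label{main}
We have $R\circ\widehat\lambda=\hat c$ as maps $H_3(G)\to\C/4\pi^2\Z$. In
particular,
\[
-\frac1{2\pi^2}\,\widehat L\circ\widehat\lambda=2\hat C_2\colon H_3(G)\to\C/\Z.
\]
\end{thm}

\subsection{Small simplices}
Put $u_k=(1,k)\in\C^2$ for $k=0,1,2,3$, so that $\det(u_i,u_j)=j-i$.

\begin{defn}
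A smooth simplex $\sigma\colon\Delta^n\to G$ is \emph{small} if
\[
\Real\det\big(\sigma(s)u_i,\sigma(t)u_j\big)>0
\qquad\text{for all }s,t\in\Delta^n\text{ and }0\le i<j\le3.
\]
\end{defn}

Faces and left translates of small simplices are small, so the small simplices
span a complex $S_*$ of free $\Z[G]$--modules. Let $V\colon S_*\to C_*(G)$ be the
$G$--map sending a simplex to its tuple of vertices. Since $\omega$ is left
invariant, it can be integrated over elements of $(S_3)_G$.

\begin{lemma}\label{small}
For every $\alpha\in H_3(G)$ there is a cycle $\xi\in(S_3)_G$ such that $V\xi$
represents $\alpha$ and $\hat c(\alpha)=\int_\xi\omega$ modulo $4\pi^2$.
\end{lemma}

\begin{proof}
By additivity we may assume that $\alpha=\rho_*[M]$. Let $f$ be as in \eqref{cs}.
Take a smooth singular fundamental cycle of $M$, lift its simplices to
$\widetilde M$, and compose them with $f$. Modulo left translation this is a
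well-defined cycle $\xi$, and $\int_\xi\omega=\int_Mf^*\omega$. The inequalities
defining smallness hold for $s=t$, so by compactness they hold whenever $s$ and
$t$ are close enough. After repeated barycentric subdivision of the fundamental
cycle, all simplices of $\xi$ are therefore small.

Sending a simplex of $\widetilde M$ to the images under $f$ of its vertices is a
$\rho$--equivariant, augmentation preserving chain map to $C_*(G)$. It therefore
induces $\rho_*$ on homology, and so $V\xi$ represents $\alpha$.
\end{proof}

For a small simplex $\sigma$ of dimension $n\le3$ with vertices $g_0,\dots,g_n$,
put
\[
\phi(\sigma)=[g_0u_{3-n}]\otimes\bigotimes_{k=1}^n
\big([g_ku_{3-n+k}]-[g_{k-1}u_{3-n+k}]\big).
\]
By smallness, all $2^n$ tuples in this chain are generic.

\begin{lemma}\label{phi}
The map $\phi\colon S_*\to Q_*$ is a $G$--map in degrees $\le3$.
\end{lemma}

\begin{proof}
It is equivariant and preserves augmentations. Let $e_k$ be the $0$--cochain
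$g\mapsto[gu_k]$ on $S_*$, with values in the tensor algebra of
$C_0(\C^2\setminus\{0\})$. In degree $n$, the map $\phi$ is the cup product
$\phi_n=e_{3-n}\smile\delta e_{4-n}\smile\dots\smile\delta e_3$. When we form
$\partial\phi_n(\sigma)$, deleting any entry but the first gives terms which
cancel in pairs. Hence
\[
\partial\circ\phi_n=\delta e_{4-n}\smile\dots\smile\delta e_3
=\delta\phi_{n-1}=\phi_{n-1}\circ\partial,
\]
where the middle equality is the Leibniz rule.
\end{proof}

\subsection{From simplices to boxes}

\begin{prop}\label{aw}
Every cycle $\xi\in(S_3)_G$ satisfies $\int_\xi\omega=\ell(\phi\xi)$ modulo
$4\pi^2$.
\end{prop}

\begin{proof}
In $(\Delta^n)^3$ consider the diagonal simplex $D_n\colon t\mapsto(t,t,t)$ and
the Alexander--Whitney chain
\[
W_n=\sum_{0\le i\le j\le n}[0,\dots,i]\times[i,\dots,j]\times[j,\dots,n].
\]
Here brackets denote faces of $\Delta^n$, and products carry their standard
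triangulations. Let $\varepsilon$ be the alternating sum of the maps on chains
induced by $\varepsilon_k\times\varepsilon_k\times\varepsilon_k$, where
$\varepsilon_k\colon\Delta^{n-1}\to\Delta^n$ are the face inclusions. Then
$\varepsilon^2=0$, and since the diagonal and the Alexander--Whitney map are
chain maps, $\partial D_n=\varepsilon D_{n-1}$ and
$\partial W_n=\varepsilon W_{n-1}$. As $D_0=W_0$, we can start with $K_0=0$ and
choose affine $(n+1)$--chains $K_n$ such that
\begin{equation}\label{homotopy}
D_n-W_n=\partial K_n+\varepsilon K_{n-1}.
\end{equation}
Indeed, $D_n-W_n-\varepsilon K_{n-1}$ is a cycle by induction, and it bounds a
cone because $(\Delta^n)^3$ is convex.

A small $n$--simplex $\sigma$ defines a smooth map
\[
\widetilde\sigma\colon(\Delta^n)^3\to Y,\qquad
(t_1,t_2,t_3)\mapsto
\big(h(\sigma(t_1)u_1),\,h(\sigma(t_2)u_2),\,h(\sigma(t_3)u_3)\big).
\]
This construction commutes with passing to faces and with the action of $G$. In
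particular, $\beta(\eta)=\int_{K_2}\widetilde\eta^{\,*}\Omega$ defines a
$G$--invariant homomorphism $\beta\colon S_2\to\C$.

Now let $n=3$, and integrate $\widetilde\sigma^*\Omega$ over the four terms of
\eqref{homotopy}. The term $D_3$ gives $\int_\sigma\omega$ by Lemma~\ref{orbit}.
The term $\partial K_3$ gives zero by Stokes' theorem, and $\varepsilon K_2$
gives $\beta(\partial\sigma)$. Every summand of $W_3$ other than the box
$[0,1]\times[1,2]\times[2,3]$ has a factor which is a point. On such a summand
one of the $z_k$ is constant, so it contributes nothing. The box contributes
$\ell(\phi\sigma)$ by Proposition~\ref{box}, applied to $v_0=g_0u_0$ and the
paths $v_k=\sigma|_{[k-1,k]}\,u_k$. Altogether,
\[
\int_\sigma\omega=\ell(\phi\sigma)+\beta(\partial\sigma)\pmod{4\pi^2}.
\]
Sum this over $\xi$. The last term drops out, because $\beta$ is invariant and
$\partial\xi=0$ in $(S_2)_G$.
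\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in H_3(G)$ be represented by $\tau\in C_3^v(G)_G$, and choose $\xi$
as in Lemma~\ref{small}. By Lemma~\ref{compare}, the map $\Psi_v$ extends to a
$G$--map $\psi\colon C_*(G)\to Q_*$, and $\psi V$ is equivariantly homotopic in
degrees $\le3$ to the $G$--map $\phi$ of Lemma~\ref{phi}. Since $V\xi$ and $\tau$
are homologous, the cycles $\phi\xi$, $\psi V\xi$ and $\psi\tau=\Psi_v\tau$ are
homologous in $(Q_*)_G$. By Lemma~\ref{cocycle}, $\ell$ takes the same value on
all three. Proposition~\ref{aw} and \eqref{unwind} now give
\[
\hat c(\alpha)=\int_\xi\omega=\ell(\phi\xi)=\ell(\Psi_v\tau)
=R\circ\widehat\lambda(\alpha)\qquad\text{in }\C/4\pi^2\Z.
\]
For the second assertion, reduce modulo $2\pi^2$, where $R$ agrees with
$\widehat L$, substitute $\hat c=-4\pi^2\hat C_2$, and divide by $-2\pi^2$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.15]{DZ} the formula is applied to the kernel and image of
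$\widehat\lambda$. That application was corrected by Goette and Zickert
\cite[Section 4]{GZ}, who combine $R\circ\widehat\lambda=\hat c$ with the
Bloch--Wigner sequence to show that $\widehat\lambda$ is an isomorphism. We
neither use nor reprove this consequence.
\end{remark}

\end{document}
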